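\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\heading}[1]{\smallskip\par\noindent{\bfseries #1}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calI{\mathcal{I}}
\def\calR{\mathcal{R}}
\def\bigO{\mathcal{O}}
\def\inter#1{\langle #1\rangle}
\def\both{\{\leftarrow,\rightarrow\}}

\title{A Short Proof that Interval Graphs of Limited Nesting\\
Are Recognizable in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Klav\'{\i}k, Otachi and \v{S}ejnoha studied \emph{$k$-nested interval graphs}, which can
be drawn so that every chain of nested intervals has at most $k$ members. They proved that the
least such $k$ can be found in linear time. Their proof builds a minimal representation for each
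subtree of an MPQ-tree and then decides which of these representations to flip.

We give a shorter proof which needs neither step. Its main lemma says that all intervals covering
a node of the PQ-tree can be merged into a single interval, at the price of an explicit additive
term. This yields one recurrence, valid for P-nodes and Q-nodes alike, which computes the minimum
nesting and an optimal representation in linear time.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph with $n \ge 1$ vertices and $m$ edges. An \emph{interval representation}
$\calR$ of $G$ assigns a real interval $\inter v$ to each vertex $v$, so that two vertices are
adjacent exactly when their intervals meet. If one exists, $G$ is an \emph{interval graph}.

\heading{The Studied Classes.}
The \emph{nesting} $\nu(\calR)$ is the largest $k$ for which $\calR$ has intervals
$\inter{v_1} \subsetneq \cdots \subsetneq \inter{v_k}$. Its minimum over all representations of $G$
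is written $\nu(G)$, and $G$ is \emph{$k$-nested} when $\nu(G) \le k$. The case $k=1$ gives the
proper interval graphs of Roberts~\cite{roberts}. Fishburn~\cite{fishburn} considers the parameter
under the name \emph{depth}.

\heading{Previous Results and Motivation.}
Linear-time recognition is classical for interval graphs~\cite{bl} and for proper interval
graphs~\cite{ckn}. Klav\'{\i}k, Otachi and \v{S}ejnoha~\cite{kos} obtained it for every $k$, by
computing $\nu(G)$. Their algorithm also supplies the representation required by the FO model
checking algorithm of Gajarsk\'y et al.~\cite{fo}. We know of no other proof of their theorem.
(The same paper has an independent hardness result on interval lengths, which is not our subject.)

The proof in~\cite{kos} gives each subtree of an MPQ-tree a triple $(\alpha,\beta,\gamma)$, defined
by three auxiliary graphs. It classifies these triples, shows that one \emph{minimal
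representation} attains all three values at once, and shows that it can be substituted into an
optimal solution. Formulas for the three values are then verified separately for P-nodes and for
Q-nodes. For a Q-node with $q$ children, they range over the $2^q$ ways to flip the minimal
representations, so a further greedy argument is needed.

\heading{Our Results.}
We reprove the theorem in full, including the construction of a representation.

\begin{theorem}[Klav\'{\i}k, Otachi and \v{S}ejnoha~\cite{kos}] \label{thm:main}
In time $\bigO(n+m)$, one can decide whether $G$ is an interval graph and, if so, find $\nu(G)$ and
a representation attaining it. In particular, $k$-nested interval graphs are recognizable in linear
time, even when $k$ is a part of the input.
\end{theorem}

The new ingredient is Lemma~\ref{lem:merge}, which merges any family of intervals covering a
subproblem into one interval. It leads directly to the single recurrence~(\ref{eq:rec}). There are
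no minimal representations, no flips and no greedy rule for Q-nodes, and twins need not be removed.
The only result used without proof is the PQ-tree theorem of Booth and Lueker.

Several ideas are retained from~\cite{kos}: the passage to orderings of maximal cliques, bottom-up
dynamic programming, longest paths among the intervals of one node, and placing the most nested
children of a P-node at its ends. Our lids which extend on two sides and on one side correspond to
the auxiliary intervals defining $\alpha$ and $\beta$.

\section{Maximal Cliques and PQ-trees}

This section restates the problem as ordering the leaves of a tree. Its content is known, and we
include proofs of the two lemmas to be self-contained.

\heading{Segments.}
A \emph{segment} $[a,b]$ is a non-empty set $\{a,\dots,b\}$ of consecutive integers. We write
$[a,b] \Subset [c,d]$ if $c<a$ and $b<d$. A \emph{chain} of length $k$ is a sequence
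$S_1 \Subset \cdots \Subset S_k$; its \emph{innermost} member is $S_1$ and its \emph{outermost}
member is $S_k$. The \emph{height} $h(\calF)$ of a finite family $\calF$ of segments is the length
of its longest chain, with $h(\emptyset)=0$.

\heading{Consecutive Orderings.}
Let $K_v$ be the set of maximal cliques containing $v$. Following Fulkerson and Gross~\cite{fg}, we
work with \emph{consecutive orderings}: numberings $1,2,\dots$ of the maximal cliques in which
every $K_v$ is a segment. The next lemma is a form of the cleaning step of~\cite{kos}.

\begin{lemma} \label{lem:orderings}
For an interval graph $G$, the value $\nu(G)$ is the minimum of $h(\{K_v : v \in V(G)\})$ over all
consecutive orderings.
\end{lemma}

\begin{proof}
Given a representation, choose for each maximal clique $C$ a point common to its intervals. By
maximality, this point lies in $\inter v$ only if $v \in C$. So the points are distinct, and their
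left-to-right order is a consecutive ordering. If $K_u \Subset K_v$, then $\inter v$ contains
chosen points on both sides of $\inter u$, so $\inter u \subsetneq \inter v$. Hence the height is
at most the nesting.

Given a consecutive ordering, represent $v$ with $K_v=[a,b]$ by the closed real interval from
$a-\varepsilon_v$ to $b+\varepsilon_v$, where $\varepsilon_v = 1/(3|K_v|)$. Two intervals meet
exactly when their segments do, so this represents $G$. If $\inter u \subsetneq \inter v$, then
$K_u \subsetneq K_v$. Thus $\varepsilon_u > \varepsilon_v$, which rules out a common left or right
end of the two segments, and $K_u \Subset K_v$. Hence the nesting is at most the height.
\end{proof}

\heading{PQ-trees.}
A \emph{PQ-tree} is an ordered rooted tree in which each inner node has at least two children and
is labeled P or Q. An \emph{arrangement} of a P-node is any order of its children. An arrangement
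of a Q-node is the given order of its children or its reverse. We identify a node $X$ with the set
of leaves of its subtree. An \emph{ordering of $X$} is a left-to-right order of these leaves
obtained by choosing an arrangement, independently, for each inner node of the subtree. The reverse
of an ordering of $X$ is again an ordering of $X$.

\begin{theorem}[Booth and Lueker~\cite{bl}] \label{thm:pq}
In time $\bigO(n+m)$, one can decide whether $G$ is an interval graph and, if so, list its maximal
cliques and build a PQ-tree with these cliques as leaves, such that the orderings of the root are
exactly the consecutive orderings. The tree has $\bigO(n)$ nodes, and $\sum_v |K_v| = \bigO(n+m)$.
\end{theorem}

We fix this tree. We call $v$ and $K_v$ \emph{local at $X$} if $X$ is the lowest node with
$K_v \subsetneq X$. Every vertex is local at exactly one node, unless $K_v$ is the root. The
following standard property underlies the MPQ-trees of Korte and M\"ohring~\cite{km}.

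\begin{lemma} \label{lem:local}
If $K_v$ is local at $X$, then it is a union of children of $X$. If $X$ is a P-node, then $K_v$ is
a single child.
\end{lemma}

\begin{proof}
If $K_v$ meets only one child, it equals that child since $X$ is lowest. Otherwise, let $Y$ be one
of the children it meets. In a consecutive ordering, $K_v$ has an element outside $Y$, say to the
right, so it contains the last element of $Y$. Reversing $Y$ shows that it contains the first one
too, so $Y \subseteq K_v$. Finally, if $X$ were a P-node in this case, we could put a child
disjoint from $K_v$ between two children contained in $K_v$, a contradiction.
\end{proof}

\section{Recognizing k-nested Interval Graphs}

This section proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:orderings}, we seek an ordering of
the root of the least height.

\heading{Intuition.}
A chain which starts properly inside a node $Y$ can continue outside only through segments
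containing $Y$. Suppose that these covering segments have height $b$. They prolong every inner
chain by $b-1$ or by $b$, and the outcome is decided by the innermost members of their longest
chains. We show that the union of these members gives the same outcome. So it is enough to solve
the problem for $Y$ covered by one segment, which can lie in only four ways.

\subsection{Lids}

A \emph{lid} of a segment $Y$ is a segment $L \supseteq Y$. Its \emph{type} $\tau \subseteq \both$
is the set of sides on which $L$ extends beyond $Y$. For every segment $A \subseteq Y$,
\begin{equation} \label{eq:type}
A \Subset L \iff \text{$\tau$ contains each side on which $A$ reaches the end of $Y$.}
\end{equation}

\begin{lemma}[Merging lids] \label{lem:merge}
Let $\calA$ be a family of segments properly contained in $Y$, and let $\calB$ be a finite
non-empty family of lids of $Y$. Let $L$ be the union of the innermost members of all longest
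chains of $\calB$. Then
$$h(\calA \cup \calB) = h(\calA \cup \{L\}) + h(\calB) - 1.$$
\end{lemma}

\begin{proof}
We may assume that $\calA \ne \emptyset$. Put $a=h(\calA)$ and $b=h(\calB)$. Let $\calA^*$ consist
of the outermost members of the longest chains of $\calA$, and $\calB^*$ of the innermost members
of the longest chains of $\calB$.

A chain of $\calA \cup \calB$ is a chain of $\calA$ followed by a chain of $\calB$. Conversely, any
two such chains can be joined after dropping the innermost member of the second, because
$A \subseteq B \Subset B'$ implies $A \Subset B'$. Therefore $h(\calA \cup \calB)$ equals $a+b$ if
$A \Subset B$ for some $A \in \calA^*$ and $B \in \calB^*$, and it equals $a+b-1$ otherwise.
Likewise, $h(\calA \cup \{L\})$ equals $a+1$ if $A \Subset L$ for some $A \in \calA^*$, and it
equals $a$ otherwise.

The two conditions are equivalent by~(\ref{eq:type}): a segment $A \subsetneq Y$ reaches at most
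one end of $Y$, and the type of $L$ is the union of the types of the members of $\calB^*$.
\end{proof}

It matters that $Y \notin \calA$. Two lids which extend on opposite sides only have $Y$ nested in
their union, but in neither of them. For this reason, and unlike in~\cite{kos}, a vertex with
$K_v=Y$ is left out of the subproblem of $Y$ and is counted among its lids.

\subsection{One Formula for All Nodes}

For a node $X$, let $\calI(X) = \{K_v : K_v \subsetneq X\}$. Every ordering of $X$ extends to a
consecutive ordering, so it makes $X$ and all members of $\calI(X)$ into segments. For each of the
four types $\tau$, we define
$$f(X,\tau) = \min_{\text{orderings of $X$}} h\bigl(\calI(X) \cup \{L\}\bigr),
\qquad\text{where $L$ is a lid of $X$ of type $\tau$.}$$
By~(\ref{eq:type}), the choice of $L$ is irrelevant. For a leaf, $\calI(X)=\emptyset$ and
$f(X,\tau)=1$.

Let $g(X)$ be the least height of $\{K_v : K_v \subseteq X\}$ over all orderings of $X$. For the
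root, this is $\nu(G)$ by Lemma~\ref{lem:orderings}. The lid of type $\emptyset$ is $X$ itself,
while a lid of type $\both$ prolongs every chain. Hence
\begin{equation} \label{eq:g}
g(X) = \begin{cases}
f(X,\emptyset) & \text{if $X=K_v$ for some vertex $v$,}\\
f(X,\both)-1 & \text{otherwise.}
\end{cases}
\end{equation}

Now let $X$ be an inner node with a lid $L$ of type $\tau$, and fix an arrangement
$Y_1,\dots,Y_q$ of $X$. By Lemma~\ref{lem:local}, the positions of the local segments are then
fixed, however the children are ordered inside. Let
$$\calB_i = \{L\} \cup \{K_v : \text{$v$ is local at $X$ and $Y_i \subseteq K_v$}\}.$$
Let $L_i$ be the lid of $Y_i$ obtained by merging $\calB_i$ as in Lemma~\ref{lem:merge}, and let
$\tau_i$ be its type. Both $\tau_i$ and $h(\calB_i)$ depend only on $\tau$ and on the arrangement.

\begin{lemma} \label{lem:rec}
For every inner node $X$ and every type $\tau$,
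\begin{equation} \label{eq:rec}
f(X,\tau) = \min_{\text{arrangements of $X$}}\ \max_{1 \le i \le q}\
\bigl(f(Y_i,\tau_i) + h(\calB_i) - 1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix an arrangement and an ordering of each child. All members of a chain of $\calI(X) \cup \{L\}$
share an element of $X$, so they all meet one child $Y_i$. By Lemma~\ref{lem:local}, the members of
$\calI(X) \cup \{L\}$ which meet $Y_i$ are exactly those of $\calI(Y_i) \cup \calB_i$. With
Lemma~\ref{lem:merge}, we get
$$h\bigl(\calI(X) \cup \{L\}\bigr) = \max_i h\bigl(\calI(Y_i) \cup \calB_i\bigr)
= \max_i \Bigl(h\bigl(\calI(Y_i) \cup \{L_i\}\bigr) + h(\calB_i) - 1\Bigr).$$
For a fixed arrangement, the $i$-th term depends only on the ordering of $Y_i$. These orderings are
chosen independently, so all terms can be minimized at once.
\end{proof}

We call the $i$-th term of~(\ref{eq:rec}) the \emph{cost} of $Y_i$. By the proof, it is the least
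height of $\calI(Y_i) \cup \calB_i$ over all orderings of $Y_i$. A Q-node has just two
arrangements, and two are enough for a P-node as well.

\begin{lemma} \label{lem:p}
Let $X$ be a P-node, and let $\pi$ be any arrangement having two children with the largest values
of $g$ at its ends, ties broken arbitrarily. For every $\tau$, the minimum in~(\ref{eq:rec}) is
attained by $\pi$ or by its reverse.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, we have
$\calI(Y_i) \cup \calB_i = \{K_v : K_v \subseteq Y_i\} \cup \{L\}$. So each child $Y$ costs $g(Y)$
or $g(Y)+1$. By~(\ref{eq:type}), for a fixed $\tau$ the cost depends only on whether $Y$ is first,
last, or neither. If it is neither, then $Y \Subset L$ and the cost is $g(Y)+1$.

Let $M$ be the largest value of $g$ among the children, and call $Y$ \emph{heavy} if $g(Y)=M$. In
every arrangement, the largest cost is $M$ or $M+1$, and only heavy children can cost $M+1$. Suppose
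that some arrangement achieves $M$. Then it has all heavy children at its ends, so there are at
most two. Either $\pi$ or its reverse puts each of them at the same end, and so it also
achieves~$M$.
\end{proof}

\subsection{The Linear-time Algorithm}

It remains to evaluate~(\ref{eq:rec}) quickly.

\begin{proof}[Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:pq} and go through the tree bottom-up. At each inner node, we compute the
four values of $f$ by~(\ref{eq:rec}), trying two arrangements, which for a P-node are those of
Lemma~\ref{lem:p}. We get $g$ from~(\ref{eq:g}), and we return its value at the root. By
Lemmas~\ref{lem:orderings}, \ref{lem:rec} and~\ref{lem:p}, this is $\nu(G)$.

\emph{Locating the vertices.}
Beforehand, we record the first and the last leaf of every node and of every $K_v$ in the given
tree, so inclusions between them can be tested in constant time. If $K_v$ is not the root, we climb
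from its first leaf for as long as the parent is a subset of $K_v$, and we do the same from its
last leaf. By Lemma~\ref{lem:local}, we stop at children of the node where $v$ is local, namely at
the first and the last child contained in $K_v$. Each climb visits strictly growing subsets of
$K_v$, so it has at most $|K_v|$ steps.

\emph{Evaluating one arrangement.}
Fix $X$, $\tau$ and an arrangement $Y_1,\dots,Y_q$. Let $\calB$ consist of $L$ and the segments
local at $X$, one for each local vertex. We store them by indices of children, using $0$ and $q+1$
where $L$ extends beyond $X$. For $B \in \calB$, let $d(B)$ be the length of a longest chain of
$\calB$ with the innermost member $B$. If $K_u \Subset K_v$, then $uv$ is an edge. So the acyclic
digraph of $\Subset$ on $\calB$ is found by scanning the adjacency lists of the local vertices and
comparing each local segment with $L$. One longest-path computation in it gives all values $d(B)$.

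A chain of $\calB$ lies in $\calB_i$ as soon as its innermost member does. Hence $h(\calB_i)$ is
the maximum of $d(B)$ over all $B \supseteq Y_i$, and $\tau_i$ is the union of the types, as lids of
$Y_i$, of the segments attaining this maximum. We get both for all $i$ by letting each $B$ visit
the children it contains. Altogether, the arrangement takes time
$$\bigO\Bigl(q + \sum_{\text{$v$ local at $X$}} \bigl(\deg v + |K_v|\bigr)\Bigr).$$
Each node needs eight such evaluations, and $\pi$ is found in time $\bigO(q)$. Each vertex is local
at no more than one node, so the total time is $\bigO(n+m)$.

\emph{Constructing the representation.}
With each value $f(X,\tau)$, we keep an optimal arrangement and its types $\tau_i$. We give the
root the type used in~(\ref{eq:g}) and descend. Each inner node takes the arrangement kept for its
type and passes $\tau_i$ to $Y_i$. By the proof of Lemma~\ref{lem:rec}, the resulting consecutive
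ordering has height $\nu(G)$. The proof of Lemma~\ref{lem:orderings} turns it into a representation
of nesting $\nu(G)$ in linear time.
\end{proof}

\section{Conclusions}

We have derived the linear-time computation of $\nu(G)$ from one fact: as seen from inside a node,
the rest of a representation amounts to one interval and one additive term.

Lemma~\ref{lem:merge} holds for arbitrary segments, and the proof of Lemma~\ref{lem:rec} never
reverses the solution of a subproblem. This may help when some intervals are drawn in advance.
According to~\cite{kos}, the nesting can then be minimized in polynomial time, but by a
considerably harder argument.

\begin{problem}
Does merging lids give a short algorithm which extends a partial representation with the least
possible nesting?
\end{problem}

\end{document}
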